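\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\newcommand{\Hup}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{matrix} #1 & #2 \\ #3 & #4 \end{matrix}\right)}
\newcommand{\smallmat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[A short proof of the minus space theorem]{Newforms of half-integral weight: a short proof of the minus space theorem at level $8M$}
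\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Half-integral weight forms, Newforms, Minus space, Theta series}
\subjclass[2020]{Primary: 11F37; Secondary: 11F25, 11F27}

\begin{abstract}
Let $M$ be odd and square-free. Baruch and Purkait proved that a certain common $-1$ eigenspace in $S_{k+1/2}(\Gamma_0(8M))$, the minus space, is Hecke isomorphic to the space of newforms of weight $2k$ and level $4M$. We give a short classical proof. Multiplying by a theta series in a second variable, we show that their operators at the prime $2$ come from an action of the finite group $\SL_2(\F_2)$. We then obtain the theorem by counting dimensions with the trace identities of Niwa, Kohnen and Ueda. The proof uses no $2$-adic Hecke algebra, no Shimura lifts and no theory of half-integral weight newforms at lower level.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be odd and square-free. By comparing traces, Niwa~\cite{Niwa} and Kohnen~\cite{Kohnen} showed that $S_{k+1/2}(\Gamma_0(4M))$ and its plus space are Hecke isomorphic to the spaces of cusp forms of weight $2k$ and levels $2M$ and $M$. Ueda~\cite{Ueda} did the same for $S_{k+1/2}(\Gamma_0(8M))$ and level $4M$. These results give multiplicities, but they do not describe the forms that correspond to newforms. At level $4M$ such descriptions are due to Kohnen~\cite{Kohnen}, to Manickam, Ramakrishnan and Vasudevan~\cite{MRV}, and to Baruch and Purkait~\cite{BP4}. Newforms at level $8M$ were studied in \cite{Ueda-RIMS, UY, MMR}. Baruch and Purkait~\cite{BP8} then defined the minus space of level $8M$ as an orthogonal complement. They proved that it corresponds to $S_{2k}^{\mathrm{new}}(\Gamma_0(4M))$, and that it is the common $-1$ eigenspace of a pair of operators for each prime dividing $2M$. Their result corrects an assertion of \cite{MMR}.

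The central point in \cite{BP8} is a braid relation among the operators at $2$. Following the method of Loke and Savin~\cite{LS}, it is proved in a Hecke algebra of the double cover of $\SL_2(\mathbb{Q}_2)$. One decomposes double cosets, finds the support, computes convolutions with the metaplectic cocycle and translates the result into classical terms. The relation is then combined with both newform theories at level $4M$ and with the Shimura lifts. We know of no other proof; the recent local theories \cite{BKP, Ishimoto} concern odd primes.

In this paper we attach to a form $f$ of level $8M$ the function
\[f(z)\vartheta(w)+f(z+\tfrac12)\vartheta(w+\tfrac12),\]
where $\vartheta$ is the standard theta series or its complex conjugate. The multipliers cancel, and this function is invariant under a conjugate of $\Gamma(2)\cap\Gamma_0(M)$. The braid relation is then inherited from $\SL_2(\F_2)$. It shows that the forms of level $4M$ and the plus space of level $8M$ are isomorphic Hecke modules. Their intersection is Kohnen's plus space by definition, so inclusion--exclusion determines their sum. The same count works at an odd prime, where the intersection is zero. Taking orthogonal complements gives the isomorphism and the eigenspace characterization together, for all $M$ at once (Theorem~\ref{thm:main}).

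Besides Shimura's basic theory, we quote Atkin--Lehner theory, the three trace identities, and the formal properties of the operators at odd primes which occur in the statement. The original proof rests on all of these too. From \cite{BP8} we take only definitions. We do not reprove the presentations of local Hecke algebras given there, which we do not need.

The function above is modelled on the theta decomposition of Jacobi forms of index one, due to Eichler and Zagier~\cite[\S5]{EZ} and, in the skew-holomorphic case, to Skoruppa~\cite{Skoruppa}; see Yamana~\cite{Yamana} for higher level. That construction is usually applied to the plus space, whereas we apply it to the full space. The braid relation itself, and the idea of using it to control the oldforms at $2$, are due to Baruch and Purkait.

\section{Preliminaries and Notation}\label{sec:prelim}

Fix an integer $k\ge1$ and an odd square-free $M\ge 1$. Put $\kappa=(-1)^k$ and $e(z)=e^{2\pi iz}$, and let
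\[x(s)=\mat{1}{s}{0}{1},\qquad y=\mat{1}{0}{4M}{1}.\]
The letter $p$ denotes a prime, and $\ell$ denotes a prime not dividing $2M$.

We use the conventions of Shimura~\cite{Shimura}. Let $\alpha=\smallmat abcd$ be a real matrix of positive determinant, and let $J$ be a holomorphic function on the upper half plane $\Hup$ with $|J(z)|^2=|cz+d|/\sqrt{\det\alpha}$. The pair $(\alpha,J)$ acts on functions by $f|(\alpha,J)(z)=J(z)^{-2k-1}f(\alpha z)$. Let $\theta(z)=\sum_{r\in\Z}e(r^2z)$. For $\gamma=\smallmat abcd\in\Gamma_0(4)$ put $\gamma^*=(\gamma,j(\gamma,z))$, where
\[j(\gamma,z)=\frac{\theta(\gamma z)}{\theta(z)}=\varepsilon_d^{-1}\kro cd(cz+d)^{1/2}\]
and $\varepsilon_d$ is $1$ for $d\equiv1$ and $i$ for $d\equiv3\pmod 4$.

For $4\mid N$ we abbreviate the space of cusp forms $S_{k+1/2}(\Gamma_0(N))$ to $S(N)$, and we put $S=S(8M)$. Kohnen's plus space $S^+(4M)$ consists of the forms $\sum a_ne(nz)\in S(4M)$ with $a_n=0$ whenever $\kappa n\equiv2,3\pmod4$. We normalize the Petersson product to be independent of the group, so that slash operators are unitary.

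For $p\nmid N$ the Hecke operator $T_{p^2}$ on $S(N)$ is self-adjoint, and it replaces $a_n$ by
\begin{equation}\label{eq:T}
a_{p^2n}+\kro{\kappa n}{p}p^{k-1}a_n+p^{2k-1}a_{n/p^2}.
\end{equation}
The operator $U_m$ replaces $a_n$ by $a_{mn}$. For $p\mid 2M$ let $\Pi_p$ be the orthogonal projection of $S$ onto $S(8M/p)$. Thus $\Pi_pf$ is the average of $f|\gamma^*$ over $\gamma\in\Gamma_0(8M)\backslash\Gamma_0(8M/p)$. Since $T_{\ell^2}$ is self-adjoint and preserves $S(8M/p)$, it commutes with $\Pi_p$.

For $p\mid M$, operators $\tQ_p$, $\tW_{p^2}$ and $\tQ'_p=\tW_{p^2}\tQ_p\tW_{p^2}$ on $S$ are constructed in \cite[Section~4]{BP4}. They restrict to the operators of the same name on $S(4M)$. By construction $1+\tQ_p$ is the sum over the $p+1$ cosets of the Iwahori subgroup in $\SL_2(\Z_p)$, that is, the trace to level $8M/p$:
\begin{equation}\label{eq:Q}
\tQ_p=(p+1)\Pi_p-1.
\end{equation}
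It is shown there (see in particular Corollary~4.3) that $\tW_{p^2}$ is a self-adjoint involution and that
\begin{equation}\label{eq:QW}
\tQ_p\tW_{p^2}=\pm p^{1-k}U_{p^2},
\end{equation}
with a fixed sign that will play no role. We use nothing else about these operators. As $\tQ_p$ is invertible, \eqref{eq:T}--\eqref{eq:QW} show that $\tW_{p^2}$ commutes with every $T_{\ell^2}$.

\section{Action of $\SL_2(\F_2)$ on $S_{k+1/2}(\Gamma_0(8M))$}\label{sec:action}

For $f=\sum a_ne(nz)\in S$ define
\[Vf=f|y^*,\qquad V'f=\sum_{\kappa n\equiv0,1\ (4)}a_ne(nz)-\sum_{\kappa n\equiv2,3\ (4)}a_ne(nz).\]
Since $\Gamma_0(4M)=\Gamma_0(8M)\sqcup\Gamma_0(8M)y$, we have $V=2\Pi_2-1$. Up to a scalar, $V'$ is an operator considered by Kohnen~\cite{Kohnen} and by Ueda and Yamana~\cite{UY}. Comparing coefficients gives
\begin{equation}\label{eq:V'}
V'f(z)=\frac1{\sqrt2}\sum_{\nu=\pm1}e(-\kappa\nu/8)\,f(z+\nu/4).
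\end{equation}

Put $\Gamma=\Gamma_0(8M)$ and $u=x(1/2)$, and consider the following conjugate of $\Gamma_0(M)$:
\[G=\left\{\mat{a}{b/4}{4c}{d}\ :\ \mat abcd\in\Gamma_0(M)\right\}.\]
Reducing $\smallmat abcd$ modulo $2$ gives a homomorphism $G\to\SL_2(\F_2)$, which sends $x(1/4)$ to $\smallmat1101$ and $y$ to $\smallmat1011$. Its kernel $K$ is given by the condition that $b$ and $c$ be even. Separating $b\equiv0$ from $b\equiv2\pmod4$ we get
\[K=\Gamma\sqcup\Gamma u.\]
So $\Gamma$ has index $2$ in both $K$ and $\Gamma_0(4M)$, and it is normalized by $u$ and by $y$.

We let $\alpha=\smallmat abcd\in\SL_2(\R)$ act on functions on $\Hup\times\Hup$ by
\[(\Phi|\alpha)(z,w)=\Phi(\alpha z,\alpha w)\,J(z)^{-2k-1}\cdot
\begin{cases}J(w)^{-1}&\text{if $k$ is odd},\\[2pt] \overline{J(w)}^{\,-1}&\text{if $k$ is even},\end{cases}\]
where $J$ is any holomorphic function with $J(z)^2=\pm(cz+d)$. Replacing $J$ by $iJ$ multiplies the right side by $i^{-2k-2}=1$ in the first case and by $i^{-2k}=1$ in the second. Hence the choice of $J$ does not matter, and this is a right action of $\SL_2(\R)$ itself.

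Let $\vartheta=\theta$ if $k$ is odd and $\vartheta=\overline\theta$ if $k$ is even. For any function $f$ on $\Hup$ put $\phi_f(z,w)=f(z)\vartheta(w)$. Choosing $J(z)=j(\gamma,z)$ we see that
\begin{equation}\label{eq:phi}
\phi_f|\gamma=\phi_{f|\gamma^*}\qquad\text{for }\gamma\in\Gamma_0(4).
\end{equation}
Finally put
\[\Phi_f=\phi_f+\phi_f|u=f(z)\vartheta(w)+f(z+\tfrac12)\vartheta(w+\tfrac12).\]
The functions $\vartheta(w)$ and $\vartheta(w+\frac12)$ are linearly independent, so $f$ can be recovered from $\Phi_f$ as the coefficient of $\vartheta(w)$.

\begin{lem}\label{lem:Phi}
\begin{enumerate}
\item The function $\Phi_f$ is $K$-invariant if and only if $f|\gamma^*=f$ for all $\gamma\in\Gamma$.
\item If $f\in S$, then $\Phi_f|y=\Phi_{Vf}$ and $\Phi_f|x(1/4)=\Phi_{V'f}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $f|\gamma^*=f$ for all $\gamma\in\Gamma$, then $\phi_f$ is $\Gamma$-invariant by \eqref{eq:phi}, and $\Phi_f$ is its trace to $K$. Conversely, for $\gamma\in\Gamma$ we have $\gamma_1=u\gamma u^{-1}\in\Gamma$ and
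\[\Phi_f|\gamma=\phi_{f|\gamma^*}+\phi_{f|\gamma_1^*}|u.\]
The coefficient of $\vartheta(w)$ here is $f|\gamma^*$, so $\Phi_f|\gamma=\Phi_f$ implies $f|\gamma^*=f$. This proves (1).

For (2), note that $\phi_f|y=\phi_{Vf}$ is $\Gamma$-invariant. Since $y$ normalizes both $K$ and $\Gamma$, we have $y^{-1}uy\in\Gamma u$. Hence
\[\Phi_f|y=\phi_{Vf}+\phi_{Vf}|y^{-1}uy=\Phi_{Vf}.\]
Next write $\vartheta=\vartheta_0+\vartheta_1$, separating the terms with $r$ even from those with $r$ odd. Then
\[\tfrac12\Phi_f=\sum_{n\text{ even}}a_ne(nz)\vartheta_0(w)+\sum_{n\text{ odd}}a_ne(nz)\vartheta_1(w).\]
Translation by $1/4$ fixes $\vartheta_0$ and multiplies $\vartheta_1$ by $i^{-\kappa}$. So $x(1/4)$ multiplies the $n$th term by $i^n$ for even $n$ and by $i^{n-\kappa}$ for odd $n$. This factor is $1$ if $\kappa n\equiv0,1\pmod4$ and $-1$ otherwise.
\end{proof}

\begin{prop}\label{prop:braid}
The operators $V$ and $V'$ are self-adjoint involutions of $S$ which commute with every $T_{\ell^2}$, and
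\[VV'V=V'VV'.\]
\end{prop}
\begin{proof}
Let $f\in S$. Since $K$ is normal in $G$, the function $\Phi_{V'f}=\Phi_f|x(1/4)$ is $K$-invariant. By Lemma~\ref{lem:Phi}(1), $V'f$ transforms like a form of level $8M$, and by \eqref{eq:V'} it is a cusp form. Thus $V'$ is an involution of $S$. It is self-adjoint by \eqref{eq:V'}, and it commutes with $T_{\ell^2}$ by \eqref{eq:T}, because $\ell^2\equiv1\pmod4$. The same properties of $V=2\Pi_2-1$ are clear.

By Lemma~\ref{lem:Phi}(2) we have $\Phi_f|x(1/4)y=\Phi_{VV'f}$. The image of $x(1/4)y$ in $\SL_2(\F_2)$ has order $3$, so $(x(1/4)y)^3$ lies in $K$ and fixes $\Phi_f$. Therefore $(VV')^3=1$.
\end{proof}

\subsection{Comparison with the operators of Baruch and Purkait}
The operators at $2$ in \cite[Section~4]{BP8} are $\tV_4=V$, an operator $\tW_8$, and the conjugate $\tV'_4$ of $\tV_4$ by $\tW_8$. The only purpose of this subsection is to express them through $V$ and $V'$.

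For $\alpha=\smallmat abcd\in\SL_2(\R)$ write $\tilde\alpha=(\alpha,(cz+d)^{1/2})$, with the principal square root. Put $\mu=\kro{-1}{M}$ and choose integers $m,n$ with $16n-mM=1$. With the matrices scaled to determinant $1$ and the roots of unity collected, $\tW_8$ is the classical operator
\[\tW_8f=\frac{e(\kappa\mu/8)}{\sqrt2}\sum_{s=0}^1f|\tilde\alpha_s,\qquad
\alpha_s=\mat{4n-2mMs}{m/4}{4M(1-8s)}{4}.\]

\begin{lem}\label{lem:compare}
We have $\tW_8=VV'V$ and $\tV'_4=V'$.
\end{lem}
\begin{proof}
Let $f\in S$ and $s\in\{0,1\}$. Put $a=4n+mM(1-2s)$ and $c=M(5-8s)$, and choose $t\equiv(-1)^s\mu\pmod4$ such that $d=4-ct$ is positive. Modulo $4$ we have $m\equiv-\mu$, $c\equiv\mu$ and $a\equiv d\equiv-(-1)^s$. Hence
\[\gamma_s:=\alpha_s\,y\,x(-t/4)=\mat{a}{(m-at)/4}{4c}{d}\]
lies in $\Gamma_0(4M)$ but not in $\Gamma$, and so $f|\gamma_s^*=Vf$. Since $d\equiv4\pmod c$, quadratic reciprocity shows that $\varepsilon_d^{-1}\kro{4c}{d}$ equals $-i\mu$ for $s=0$ and $1$ for $s=1$. Thus
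\[f|\tilde\gamma_0=(-i\mu)^{2k+1}Vf=e(-\kappa\mu/4)Vf,\qquad f|\tilde\gamma_1=Vf.\]
Moreover $\tilde\alpha_sy^*=\tilde\gamma_s\cdot(x(t/4),1)$, since the matrices agree and both automorphy factors tend to $2$ as $z\to0$. Using \eqref{eq:V'} we get
\[(\tW_8f)|y^*=\frac{e(-\kappa\mu/8)(Vf)(z+\mu/4)+e(\kappa\mu/8)(Vf)(z-\mu/4)}{\sqrt2}=V'Vf.\]
So $\tW_8=VV'V$. This is an involution, and Proposition~\ref{prop:braid} gives $\tV'_4=\tW_8V\tW_8=V(V'VV')V=V'$.
\end{proof}

\section{The minus space at level $8M$}\label{sec:minus}

We first state the trace identities in the form in which we use them.

\begin{thm}[Ueda~\cite{Ueda}, Niwa~\cite{Niwa}, Kohnen~\cite{Kohnen}]\label{thm:trace}
For every $k\ge1$ and every odd square-free $M$ there are linear isomorphisms
\begin{gather*}
S(8M)\cong S_{2k}(\Gamma_0(4M)),\qquad S(4M)\cong S_{2k}(\Gamma_0(2M)),\\
S^+(4M)\cong S_{2k}(\Gamma_0(M))
\end{gather*}
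which carry $T_{\ell^2}$ to $T_\ell$ for all primes $\ell\nmid 2M$.
\end{thm}

For $k=1$ see \cite{Ueda}, and note that there are no unary theta series of weight $3/2$ at these levels. We let $\psi:S\to S_{2k}(\Gamma_0(4M))$ be any isomorphism as in the theorem.

Let $F$ run over the normalized newforms of weight $2k$ whose level $N_F$ divides $4M$, and let $\lambda_F(\ell)$ be the eigenvalue of $T_\ell$ on $F$. For a space $X$ of forms of either weight, let $X[F]$ be the subspace on which the Hecke operator at $\ell$ acts by $\lambda_F(\ell)$ for all $\ell$. Let $\sigma_0(t)$ be the number of positive divisors of $t$, with $\sigma_0(t)=0$ if $t\notin\Z$.

By Atkin and Lehner~\cite{AL}, two distinct newforms have different eigenvalues at infinitely many primes. Further, for $N\mid4M$ the space $S_{2k}(\Gamma_0(N))$ is the direct sum of its subspaces $S_{2k}(\Gamma_0(N))[F]$, which have dimension $\sigma_0(N/N_F)$. The summands with $N_F=N$ make up the new space, and the others make up the old space. So Theorem~\ref{thm:trace} gives $S=\bigoplus_FS[F]$ and
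\begin{equation}\label{eq:dim}
\begin{gathered}
\dim S[F]=\sigma_0(4M/N_F),\qquad \dim S(4M)[F]=\sigma_0(2M/N_F),\\
\dim S^+(4M)[F]=\sigma_0(M/N_F).
\end{gathered}
\end{equation}
The spaces $S[F]$ are mutually orthogonal, since the $T_{\ell^2}$ are self-adjoint.

The next lemma also appears in \cite{BP8}. We prove it by the familiar device of bounding a Hecke eigenvalue.

\begin{lem}\label{lem:odd}
If $p\mid M$, then $S(8M/p)\cap\tW_{p^2}S(8M/p)=\{0\}$.
\end{lem}
\begin{proof}
The intersection is stable under the involution $\tW_{p^2}$. If it is nonzero, it contains a form $f\ne0$ with $\tW_{p^2}f=\pm f$. As $\tQ_pf=pf$, \eqref{eq:QW} gives $U_{p^2}f=\pm p^kf$.

Let $\xi=\left(\smallmat100{p^2},p^{1/2}\right)$. By the definition of $T_{p^2}$ at level $8M/p$, the form $p^{3/2-k}T_{p^2}f$ is a sum of $p^2+p$ terms $f|\xi\gamma^*$ with $\gamma\in\Gamma_0(8M/p)$. The form $p^{3/2-k}U_{p^2}f$ is the sum of the $p^2$ such terms with $\gamma=x(s)$, $0\le s<p^2$. Every term has inner product $\langle f|\xi,f\rangle$ with $f$. Hence
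\[\langle T_{p^2}f,f\rangle=(1+p^{-1})\langle U_{p^2}f,f\rangle=\pm(p+1)p^{k-1}\langle f,f\rangle.\]
So the self-adjoint operator $T_{p^2}$ on $S(8M/p)$ has an eigenvalue $\lambda$ with $|\lambda|\ge(p+1)p^{k-1}$. By Theorem~\ref{thm:trace} for $M/p$, there is a nonzero $H\in S_{2k}(\Gamma_0(4M/p))$ with $T_pH=\lambda H$.

Now $p^{1-k}T_pH$ is a sum of $p+1$ forms with the same norm as $H$, one of which is $p^kH(pz)$. Equality must therefore hold in the triangle inequality, and these forms all coincide. Then $H(pz)$ is a multiple of $H(z)$, which is impossible because they vanish to different orders at $\infty$.
\end{proof}

For each prime $p\mid 2M$ define
\[O_p=S(8M/p)+\omega_pS(8M/p),\qquad\text{where }\ \omega_p=\begin{cases}\tW_8&\text{if $p=2$},\\ \tW_{p^2}&\text{if $p\mid M$}.\end{cases}\]
By Sections~\ref{sec:prelim} and~\ref{sec:action}, each $\omega_p$ is a self-adjoint involution of $S$ which commutes with the $T_{\ell^2}$.

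\begin{prop}\label{prop:old}
For each $p\mid2M$, the space $O_p$ is the sum of those $S[F]$ for which $N_F$ divides $4M/p$.
\end{prop}
\begin{proof}
Put $A=S(8M/p)$. Both $A$ and $\omega_pA$ are stable under the $T_{\ell^2}$, and $\omega_p$ is a Hecke isomorphism between them. So $O_p=\bigoplus_FO_p[F]$ and
\[\dim O_p[F]=2\dim A[F]-\dim(A\cap\omega_pA)[F].\]
By Theorem~\ref{thm:trace} we have $\dim A[F]=\sigma_0(4M/(pN_F))$. Thus $O_p[F]=0$ unless $N_F$ divides $4M/p$. Suppose that it does. We must show that $\dim O_p[F]=\sigma_0(4M/N_F)$.

If $p$ is odd, this follows from Lemma~\ref{lem:odd}, since $p$ divides $4M/N_F$ exactly once.

If $p=2$, then $A$ is the $+1$ eigenspace of $V$, so $\omega_2A$ is the $+1$ eigenspace of $\tW_8V\tW_8=V'$. By the definition of $V'$ we get $A\cap\omega_2A=S^+(4M)$. Let $\delta$ be the number of odd divisors of $2M/N_F$. By \eqref{eq:dim},
\[\dim O_2[F]=2\sigma_0(2M/N_F)-\sigma_0(M/N_F)=
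\begin{cases}4\delta-\delta&\text{if $N_F$ is odd},\\ 2\delta-0&\text{if $N_F$ is even}.\end{cases}\]
In both cases this is $\sigma_0(4M/N_F)$.
\end{proof}

We now recall the definition of the minus space in \cite[Section~5]{BP8}. Let $P\subseteq S^+(4M)$ be Kohnen's new space, and let $\tW_4$ be the involution of $S(4M)$ used in \cite{BP4}. We need no further property of either. The minus space $R$ of level $4M$ is by definition the orthogonal complement in $S(4M)$ of
\[P+\tW_4P+\sum_{p\mid M}\left(S(4M/p)+\tW_{p^2}S(4M/p)\right).\]
The minus space $S^-_{k+1/2}(8M)$ is the orthogonal complement in $S$ of
\[E=B+P+\tW_4P+\tW_8\tW_4P+R+\tW_8R,\qquad\text{where }\ B=\sum_{p\mid M}O_p.\]

\begin{cor}\label{cor:E}
We have $\displaystyle E=\sum_{p\mid2M}O_p=\bigoplus_{N_F\ne4M}S[F]$.
\end{cor}
\begin{proof}
Put $X=P+\tW_4P+R$. By the definition of $R$ we have $B+X=B+S(4M)$. By Proposition~\ref{prop:old}, $B$ is a sum of spaces $S[F]$, so $\tW_8B=B$. Also $\tW_8=VV'V$ fixes $P$, because $V$ and $V'$ do. Therefore
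\[E=(B+X)+\tW_8(B+X)=B+O_2.\]
The second equality follows from Proposition~\ref{prop:old}, as the proper divisors of $4M$ are the divisors of the numbers $4M/p$.
\end{proof}

\begin{thm}[Baruch--Purkait]\label{thm:main}
Let $k\ge1$ and let $M$ be odd and square-free.
\begin{enumerate}
\item The isomorphism $\psi$ maps $S^-_{k+1/2}(8M)$ onto $S_{2k}^{\mathrm{new}}(\Gamma_0(4M))$, and it maps $E$ onto $S_{2k}^{\mathrm{old}}(\Gamma_0(4M))$.
\item The space $S^-_{k+1/2}(8M)$ has a basis of common eigenforms of the $T_{\ell^2}$, $\ell\nmid2M$. If $f$ is such an eigenform, and $g\in S_{k+1/2}(\Gamma_0(8M))$ has the same eigenvalue as $f$ under all but finitely many $T_{\ell^2}$, then $g$ is a multiple of $f$.
\item A form $f\in S_{k+1/2}(\Gamma_0(8M))$ lies in $S^-_{k+1/2}(8M)$ if and only if
\[\tV_4f=\tV'_4f=-f\qquad\text{and}\qquad\tQ_pf=\tQ'_pf=-f\ \text{ for all }p\mid M.\]
\end{enumerate}
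\end{thm}
\begin{proof}
Taking orthogonal complements in Corollary~\ref{cor:E} gives
\[S^-_{k+1/2}(8M)=\bigcap_{p\mid2M}O_p^\perp=\bigoplus_{N_F=4M}S[F].\]
Since $\psi$ maps $S[F]$ onto $S_{2k}(\Gamma_0(4M))[F]$, we get (1).

Each summand on the right is a line, by \eqref{eq:dim}. If $f$ spans $S[F]$ and $g$ is as in (2), then $g$ has no component in $S[F']$ for $F'\ne F$, because $\lambda_{F'}(\ell)\ne\lambda_F(\ell)$ for infinitely many $\ell$. This proves (2).

Finally, $f\in O_p^\perp$ if and only if $\Pi_pf=0$ and $\omega_p\Pi_p\omega_pf=0$. As $\tV_4=2\Pi_2-1$ and $\tQ_p=(p+1)\Pi_p-1$, these are the conditions in (3).
\end{proof}

\begin{cor}
Let $f=\sum a_ne(nz)\in S^-_{k+1/2}(8M)$. Then $a_n=0$ whenever $(-1)^kn\equiv0,1\pmod4$. Moreover $U_4f=0$ and $\tW_8f=-f$. If $f$ is an eigenform of all the $T_{\ell^2}$, then $\tW_{p^2}f=\pm f$ and $U_{p^2}f=\pm p^{k-1}f$ for each $p\mid M$.
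\end{cor}
\begin{proof}
The condition on the coefficients is the equation $V'f=-f$, and it implies $U_4f=0$. Also $\tW_8f=VV'Vf=-f$. An eigenform spans a line $S[F]$, which is preserved by the involution $\tW_{p^2}$. The last assertion then follows from \eqref{eq:QW} and $\tQ_pf=-f$.
\end{proof}

\begin{remark}
The proof in \cite{BP8} begins by showing that the sums occurring in $E$ are direct. We did not need this, but it follows. By Proposition~\ref{prop:old} and Corollary~\ref{cor:E},
\[\dim E-\dim B=3\dim S_{2k}^{\mathrm{new}}(\Gamma_0(M))+2\dim S_{2k}^{\mathrm{new}}(\Gamma_0(2M)).\]
By the newform theories at level $4M$ \cite{Kohnen, BP4}, the right side is $3\dim P+2\dim R$. So the sum of the six spaces defining $E$ is direct.
\end{remark}

\begin{ex}
Through $V$ and $V'$ the group $\SL_2(\F_2)\cong S_3$ acts on each $S[F]$. If the trivial, two-dimensional and sign representations occur $a$, $b$ and $c$ times, then the three dimensions in \eqref{eq:dim} are $a+2b+c$, $a+b$ and $a$.

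Take $k=1$ and $M=19$, as in the example of \cite{BP8}. In weight $2$ there is one newform of level $19$, there are two of level $38$, and there is one of level $76$. At these levels $(a,b,c)$ equals $(1,1,0)$, $(0,1,0)$ and $(0,0,1)$ respectively. So $S_{3/2}(\Gamma_0(152))$ has dimension $8$, the $+1$ eigenspace of $V'$ has dimension $4$, and the minus space is the one copy of the sign representation. This agrees with the Fourier expansions computed there.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AL} A.\ O.\ L.\ Atkin and J.\ Lehner,
{\em Hecke operators on $\Gamma_0(m)$},
Math.\ Ann.\ {\bf 185} (1970), 134--160.

\bibitem{BKP} E.\ M.\ Baruch, M.\ Karameris and S.\ Purkait,
{\em Hecke subalgebras and local newforms for the metaplectic double cover of $\SL_2(\mathbb{Q}_p)$},
arXiv:2608.29922.

\bibitem{BP4} E.\ M.\ Baruch and S.\ Purkait,
{\em Newforms of half-integral weight: the minus space counterpart},
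Canad.\ J.\ Math.\ {\bf 72} (2020), 326--372; arXiv:1609.06481.

\bibitem{BP8} E.\ M.\ Baruch and S.\ Purkait,
{\em Newforms of half-integral weight: the minus space of $S_{k+1/2}(\Gamma_0(8M))$},
Israel J.\ Math.\ {\bf 232} (2019), 41--73; arXiv:1808.05526.

\bibitem{EZ} M.\ Eichler and D.\ Zagier,
{\em The theory of Jacobi forms},
Progr.\ Math.\ {\bf 55}, Birkh\"auser, Boston, 1985.

\bibitem{Ishimoto} H.\ Ishimoto,
{\em Kohnen--Ueda local newforms},
arXiv:2608.22442.

\bibitem{Kohnen} W.\ Kohnen,
{\em Newforms of half-integral weight},
J.\ Reine Angew.\ Math.\ {\bf 333} (1982), 32--72.

\bibitem{LS} H.\ Y.\ Loke and G.\ Savin,
{\em Representations of the two-fold central extension of $\SL_2(\mathbb{Q}_2)$},
Pacific J.\ Math.\ {\bf 247} (2010), 435--454.

\bibitem{MMR} M.\ Manickam, J.\ Meher and B.\ Ramakrishnan,
{\em Theory of newforms of half-integral weight},
Pacific J.\ Math.\ {\bf 274} (2015), 125--139.

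\bibitem{MRV} M.\ Manickam, B.\ Ramakrishnan and T.\ Vasudevan,
{\em On the theory of newforms of half-integral weight},
J.\ Number Theory {\bf 34} (1990), 210--224.

\bibitem{Niwa} S.\ Niwa,
{\em On Shimura's trace formula},
Nagoya Math.\ J.\ {\bf 66} (1977), 183--202.

\bibitem{Shimura} G.\ Shimura,
{\em On modular forms of half integral weight},
Ann.\ of Math.\ {\bf 97} (1973), 440--481.

\bibitem{Skoruppa} N.-P.\ Skoruppa,
{\em Developments in the theory of Jacobi forms},
in: Automorphic functions and their applications (Khabarovsk, 1988), 1990, 167--185.

\bibitem{Ueda} M.\ Ueda,
{\em The decomposition of the spaces of cusp forms of half-integral weight and trace formula of Hecke operators},
J.\ Math.\ Kyoto Univ.\ {\bf 28} (1988), 505--555.

\bibitem{Ueda-RIMS} M.\ Ueda,
{\em On representations of $\widetilde{\SL}_2(\Z/N\Z)$ and newforms of half-integral weight},
RIMS K\^oky\^uroku {\bf 1659}.

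\bibitem{UY} M.\ Ueda and S.\ Yamana,
{\em On newforms for Kohnen plus spaces},
Math.\ Z.\ {\bf 264} (2010), 1--13.

\bibitem{Yamana} S.\ Yamana,
{\em Jacobi forms of degree one},
arXiv:0802.2139.

\end{thebibliography}
\end{document}
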